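\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\ord}{\mathop{\rm ord}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\title{\bf Invariant manifolds, recursion operators and symmetries\\ of the hyperbolic type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous, semi-discrete and discrete hyperbolic systems with any number of components and with invertible Laplace invariants. We prove that the algebras of rational recursion operators in the two characteristic directions are isomorphic, and that corresponding operators define the same manifold. Until now this was known only in examples. We then turn to two conjectures of Habibullin and Khakimova. The first says that a hyperbolic equation and its symmetry have the same generalized invariant manifolds. We disprove both implications and prove a corrected version for manifolds with a spectral parameter. The second says that, in the absence of integrals, a hierarchy of symmetries in one direction implies a hierarchy in the other. We show that it fails for autonomous systems, already with two components.
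\end{abstract}

\section{Introduction}

Habibullin, Khakimova and Poptsova \cite{HKP} introduced generalized invariant manifolds as a tool for finding recursion operators and Lax pairs. Such a manifold is an ordinary differential or difference equation that is compatible with the linearization of a given nonlinear equation on every solution of the latter.

In \cite{HK} Habibullin and Khakimova studied the equation $u_{xy}=\sqrt{1+u_x^2}\sin u$ and the discrete KdV equation. In both cases they found that the recursion operators in the two characteristic directions come from a single manifold. They also stated two conjectures. By Conjecture~1 of \cite{HK}, a hyperbolic equation and its evolutionary symmetry have the same generalized invariant manifolds. By the conjecture in the Conclusions of \cite{HK}, an equation without integrals that has a hierarchy of higher symmetries in one direction has one in the other.

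The link between the two recursion operators was later verified for further equations of sine-Gordon type \cite{HFK}, \cite{FK}, for two semi-discrete equations \cite{Kuz}, and in a third order setting \cite{RS}. These works treat particular equations. Scalar lattice equations with a single hierarchy are discussed in \cite{GHY}. There the equation or the hierarchy depends explicitly on the lattice variables, and the absence of symmetries is proved in low orders.

Our main result, Proposition~\ref{main} in \S3, establishes the link for all rational recursion operators of all systems with invertible Laplace invariants. In \S4 we disprove Conjecture~1 and prove its corrected version. In \S5 and \S6 we find all autonomous symmetries of two autonomous systems without integrals, one continuous and one discrete. Each has a hierarchy in exactly one direction. The scalar case of the second conjecture is not decided here.

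Several of our tools are known. Localization and quotient categories were applied to the Laplace method by Tsarev \cite{Ts}. The view of a recursion operator as a transformation of the linearized equation is that of Guthrie \cite{Gu}. Minimal fractions of matrix operators are studied in \cite{CDK}, and the formal series argument of \S4 follows \cite{SS}. Triangular quadratic systems and their symbols were used for counterexamples of another kind in \cite{BSW}.

\section{Generalized invariant manifolds for the hyperbolic type systems}

Consider a system
\begin{equation}\label{sys}
D_xD_yu=f(u,D_xu,D_yu),\qquad u=(u^1,\dots,u^N)^T,
\end{equation}
where each of $D_x$, $D_y$ is either a total derivative or a shift. The dynamical variables are $u$, $u_j=D_x^ju$ and $\bar u_j=D_y^ju$, with $j\geq1$ for a derivative and $j\neq0$ for a shift. We fix a field $F$ of analytic functions, each depending on finitely many of these variables. It contains the variables and the components of $f$, and is closed under $D_x$, $D_y$, the inverse shifts and the partial derivatives. Explicit dependence on $x,y$ is not allowed. Dimensions are taken over $F$.

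The linearization of \eqref{sys} is
\begin{equation}\label{lin}
LU=0,\qquad L=D_xD_y-AD_x-BD_y-C.
\end{equation}
As usual, we assume that $A$ is invertible if $D_y$ is a shift, $B$ is invertible if $D_x$ is a shift, and $C$ is invertible if both are shifts.

Let $\A_x$ be the ring of differential operators in $D_x$, or of difference operators in $D_x^{\pm1}$, with coefficients in $F$. It is a principal ideal domain with a skew field of fractions $\K_x$. A finitely generated $\A_x$-module is a torsion module if and only if it is finite-dimensional. The order of an element of $\K_x$ is the degree of its expansion in $D_x^{-1}$. We define $\A_y$, $\K_y$ in the same way, and denote by $\A$ the ring generated by $\A_x$ and $\A_y$.

Let $M$ be the space of linear forms in the components of $U$, $U_j=D_x^jU$, $\bar U_j=D_y^jU$ with coefficients in $F$. It is an $\A$-module by virtue of \eqref{lin}. With $\A_x^N$, $F^N$ denoting rows, put
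$$X=\A_x^NU,\qquad Y=\A_y^NU,\qquad X_k=X+F^N\bar U_1+\dots+F^N\bar U_k .$$
Then $M=X+Y$, each $X_k$ is an $\A_x$-module, and $D_yX_k\subset X_{k+1}$. The linearization $W\mapsto W_*$ maps $F$ to $M$ and commutes with $D_x$, $D_y$.

Let $P$ be an $N\times N$ matrix over $\A_x$ that is invertible over $\K_x$. The order of the system $PU=0$ is the codimension of $\A_x^NPU$ in $X$.

\begin{definition}\label{gim}
The system $PU=0$ defines a generalized invariant manifold for \eqref{sys} if the $\A$-submodule $J\subset M$ generated by the components of $PU$ satisfies $J\cap X=\A_x^NPU$.
\end{definition}

In other words, adding \eqref{lin} produces no new ordinary equations for $U$. For a scalar PDE this is the linear case of the definition in \cite{HK}, it being understood that the consequence $D_y(PU)=0$ determines $U_y$. Manifolds in the direction of $y$ are defined similarly.

We recall the Laplace transformations (see \cite{ZS}). The operator $L$ can be written uniquely as
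$$L=(D_y-A)(D_x-\beta)-H=(D_x-B)(D_y-\alpha)-\bar H$$
with matrices $\alpha,\beta,H,\bar H$ over $F$. If $H$ is invertible, then $(D_x-\beta)U$ satisfies a system of the form \eqref{lin}. If $\bar H$ is invertible, so does $(D_y-\alpha)U$. Starting from $U^{[0]}=U$ and iterating, we get for $k\geq0$
\begin{align}
U^{[k+1]}&=(D_x-\beta_k)U^{[k]},& (D_y-A_k)U^{[k+1]}&=H_kU^{[k]},\label{lap1}\\
U^{[-k-1]}&=(D_y-\alpha_k)U^{[-k]},& (D_x-B_k)U^{[-k-1]}&=\bar H_kU^{[-k]}.\label{lap2}
\end{align}

\begin{definition}
System \eqref{sys} is called regular if all the Laplace invariants $H_k$, $\bar H_k$ are invertible.
\end{definition}

For $N=1$ this says that the Laplace sequence does not terminate. Otherwise the linearized equation has an integral up to a factor, which is the case set aside in \cite{HK}. It suffices to check regularity along one solution. For instance, $u_{xy}=f(u)$ is regular if $f$ has a zero with invertible Jacobi matrix, since there all the invariants equal this matrix. For a scalar operator with constant coefficients all the invariants equal $C+AB$. For a triangular system the invariants are triangular, with the scalar invariants on the diagonal.

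\begin{proposition}\label{base}
Let system \eqref{sys} be regular.

(a) The module $M$ has no torsion over $\A_x$ or over $\A_y$. In particular, the system has no non-constant integrals.

(b) If $J\subset M$ is an $\A$-submodule and $J\cap X$ has finite codimension in $X$, then $M=X+J=Y+J$. In particular, $M/J$ is finite-dimensional.
\end{proposition}

\begin{proof}
(a) By \eqref{lap2} we have $X_k=\A_x^NU^{[-k]}$. Thus $X_k$ has $N$ generators and contains the free module $X$ of rank $N$, so it is free. Every element of $M$ lies in some $X_k$, possibly after a shift in $y$. Hence there is no $\A_x$-torsion, and by symmetry no $\A_y$-torsion. If $W$ is an integral, then $W_*$ is a torsion element, so $W$ is constant (cf. \cite{St}).

(b) Let $I_k$ be the image of $\A_x^NU^{[k]}$ in $M/J$, $k\geq0$. These spaces are finite-dimensional and decreasing, so $I_{k+1}=I_k$ for some $k$. By \eqref{lap1}, $D_yI_{k+1}\subset I_k$. Hence $I_k$ is stable under $D_y$. If $D_y$ is a shift, $I_k$ is also stable under $D_y^{-1}$, by finite dimension. So $I_k$ is an $\A$-submodule. It contains the components of $U^{[k]}$ and therefore, by \eqref{lap1}, those of $U$. Thus $M/J=I_k=I_0$, that is, $M=X+J$. Now $J\cap Y$ has finite codimension in $Y$, and we interchange $x$ and $y$.
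\end{proof}

Thus every linear manifold in the direction of $x$ has a parametrization of the same order in the direction of $y$.

\section{Invariant manifolds and recursion operators}

From now on the system is regular. By Proposition~\ref{base}, $M$ is embedded in $M_x=\K_x\otimes_{\A_x}M$. Since $M/X$ is a torsion module, $M_x=\K_x^NU$. In the same way $M\subset M_y=\K_y^NU$. The operators $D_y$ and $D_x$ extend to $M_x$ and $M_y$ respectively, with
\begin{align*}
D_yU&=\Lambda U,&\Lambda&=(D_x-B)^{-1}(AD_x+C),\\
D_xU&=\bar\Lambda U,&\bar\Lambda&=(D_y-A)^{-1}(BD_y+C).
\end{align*}

\begin{definition}\label{defrec}
An $N\times N$ matrix $R$ over $\K_x$ is a recursion operator in the direction of $x$ if the map $\rho(PU)=PRU$, $P\in\K_x^N$, commutes with $D_y$ on $M_x$.
\end{definition}

This is the usual determining equation (cf. \cite{MWX}). It reads $D_y(R)=[\Lambda,R]$ for a derivative and $D_y(R)\Lambda=\Lambda R$ for a shift, where $D_y(R)$ is obtained by applying $D_y$ to the coefficients. We do not require $R$ to preserve the locality of symmetries.

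The module $X'=\{m\in X:\rho m\in X\}$ has rank $N$, because the entries of $R$ have a common left denominator. Hence $X'=\A_x^NL_1U$ for some matrix $L_1$ invertible over $\K_x$, and $L_2=L_1R$ has entries in $\A_x$. We call $R=L_1^{-1}L_2$ the minimal fraction of $R$.

A matrix over $\K_x$ is called proper if its expansion in $D_x^{-1}$ has no positive powers of $D_x$. For a shift we also require that its expansion in $D_x$ has no negative powers. The same terms are used in the direction of $y$.

\begin{proposition}\label{main}
Let system \eqref{sys} be regular.

(i) There is an isomorphism $R\mapsto\bar R$ between the $\mathbb C$-algebras of recursion operators in the directions of $x$ and $y$.

(ii) Let $R=L_1^{-1}L_2$ and $\bar R=\bar L_1^{-1}\bar L_2$ be the minimal fractions. There are matrices $K,\bar K$ over $\A$ such that, by virtue of \eqref{lin},
$$KL_iU=\bar L_iU,\qquad \bar K\bar L_iU=L_iU,\qquad i=1,2.$$
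Hence for every $\lambda$ the systems
\begin{equation}\label{pencils}
L_2U=\lambda L_1U\qquad\mbox{and}\qquad \bar L_2U=\lambda\bar L_1U
\end{equation}
are consequences of each other.

(iii) If $R-\lambda$ is invertible, then \eqref{lin} and \eqref{pencils} define a finite-dimensional manifold. If moreover $(R-\lambda)^{-1}$ and $(\bar R-\lambda)^{-1}$ are proper, then both systems \eqref{pencils} define generalized invariant manifolds and have the same order. For $N=1$ this is so for all but at most four values of $\lambda$.

(iv) Suppose that $R-c$ is invertible for all $c\in\mathbb C$. Then either $\bar R$ or one of the recursion operators $(\bar R-c)^{-1}$ has powers of unbounded order.
\end{proposition}

\begin{proof}
(i) Put $M'=\{m\in M:\rho m\in M\}$. This is an $\A$-submodule containing $X'$, so it has finite codimension in $M$ by Proposition~\ref{base}(b). Therefore $M/M'$ is a torsion $\A_y$-module and $\K_y\otimes_{\A_y} M'=M_y$. The $\A$-linear map $\rho:M'\to M$ extends uniquely to a $\K_y$-linear map $\bar\rho:M_y\to M_y$. It commutes with $D_x$ on $M'$, and hence on $M_y$. We define $\bar R$ by $\bar\rho U=\bar RU$.

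The maps $\rho$ and $\bar\rho$ agree on a submodule of finite codimension, which they send into $M$. This property determines each of them by the other. It is symmetric in $x,y$ and is preserved by sums and compositions. This proves (i). By the same symmetry, $M'=\{m\in M:\bar\rho m\in M\}$.

(ii) Let $M''\subset M'$ be the $\A$-submodule generated by $X'$. It has finite codimension in $M$ by Proposition~\ref{base}(b). We show that $M''=M'$. Put
$$G_k=\{m\in X_k:\rho m\in X_k\},\qquad G_k^0=X'+D_yX'+\dots+D_y^kX'\subset G_k,$$
so that $G_0=G_0^0=X'$. For $k\geq1$ let $d_k=\dim G_k/G_{k-1}$ and $d_k^0=\dim G_k^0/G_{k-1}^0$. Note that $d_k\leq2N$ and $d_1^0\leq d_1$. Looking at the coefficients of $\bar U_{k+1}$ in $D_ym$ and $D_y\rho m$, we see that
\begin{equation}\label{down}
m\in G_k,\quad D_ym\in G_k,\quad k\geq1\quad\Longrightarrow\quad m\in G_{k-1}.
\end{equation}
So the map $G_k/G_{k-1}\to G_{k+1}/G_k$ induced by $D_y$ is injective. The corresponding map for $G_k^0$ is surjective. Hence the numbers $d_k-d_k^0$ are nonnegative and nondecreasing.

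Next, $M''\cap G_k=G_k^0$. Indeed, write an element of $M''\cap G_k$ as $\sum_{j=i}^{i'}D_y^jm_j$ with $m_j\in X'$. Suppose that $i<0$. Applying $D_y^{-i-1}$, we see that $D_y^{-1}m_i$ contains no $\bar U_j$ with $j<0$. As it lies in $X+F^N\bar U_{-1}$, it belongs to $X$. The same holds for its image under $\rho$. Thus $D_y^{-1}m_i\in X'$, and the first term of the sum can be absorbed into the next one. Suppose now that $i\geq0$ and $i'>k$. Then $D_y^{i'}m_{i'}\in G_{i'-1}$, and \eqref{down} gives $D_ym_{i'}\in X'$. So the last term can be absorbed into the previous one. After finitely many steps $0\leq i\leq i'\leq k$, as required.

It follows that
$$\sum_{j=1}^k(d_j-d_j^0)=\dim G_k/G_k^0\leq\dim M/M''\qquad\mbox{for all }k.$$
Therefore all the terms vanish and $G_k=G_k^0$. Every element of $M'$ lies in some $G_k$, possibly after a shift. So $M'=M''$.

Thus $M'$ is generated by the components of $L_1U$. By symmetry it is also generated by those of $\bar L_1U$. This gives $K,\bar K$ satisfying the relations with $i=1$. Applying $\rho$, which coincides with $\bar\rho$ on $M'$, we get the relations with $i=2$.

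(iii) By (ii), each of the systems \eqref{pencils} generates the submodule $J=(\rho-\lambda)M'$. It contains $(\rho-\lambda)X'=\A_x^N(L_2-\lambda L_1)U$, which has finite codimension in $X$. By Proposition~\ref{base}(b), $M/J$ is finite-dimensional and
\begin{equation}\label{three}
X/(X\cap J)\cong M/J\cong Y/(Y\cap J).
\end{equation}

Call $PU\in M_y$ proper if the row $P$ is proper. The operator $\bar\Lambda$ is proper, and so is $\bar\Lambda^{-1}$ when $D_x$ is a shift. Hence all elements of $X$ are proper. The proper elements of $Y$ form $F^NU$. So $X$ is exactly the set of proper elements of $M$.

Let $m\in M'$ and $(\rho-\lambda)m\in X$. Since $(\bar R-\lambda)^{-1}$ is proper, $m$ is proper. Thus $m\in X$, and then also $\rho m\in X$. We obtain $X\cap J=(\rho-\lambda)X'$, which is the condition of Definition~\ref{gim}. The second system is treated in the same way, and the orders are equal by \eqref{three}. For $N=1$ there are at most four expansions of $R$ and $\bar R$, and each excludes at most one value of $\lambda$.

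(iv) Let $\mathcal O\subset\K_y$ be the ring of operators of order $\leq0$. Its nonzero left ideals are $\mathcal OD_y^{-k}$, and its residue field is $F$. Suppose that the orders of the powers of $\bar R$ are bounded. Then $\mathcal L=\sum_{k\geq0}\bar\rho^{\,k}(\mathcal O^NU)$ is a free $\mathcal O$-module of rank $N$. It is stable under $\bar\rho$ and $\A_x$.

On the $N$-dimensional space $\mathcal L/D_y^{-1}\mathcal L$ the linear map $\bar\rho$ commutes with $D_x$. Hence the coefficients of its characteristic polynomial are integrals, that is, constants. For a root $c$ of this polynomial we have $(\bar\rho-c)\mathcal L\neq\mathcal L$. So the modules $(\bar\rho-c)^{-k}\mathcal L$ strictly increase. They cannot all lie in a finitely generated $\mathcal O$-module. Thus the orders of $(\bar R-c)^{-k}$ are unbounded.
\end{proof}

For $N=1$ the correspondence is given by a formula. Rewrite $L_iU$ as $L_i^\flat U$ with $L_i^\flat\in\K_y$, using $D_xU=\bar\Lambda U$. Since $\bar\rho(L_1U)=L_2U$, we get
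$$\bar R=(L_1^\flat)^{-1}L_2^\flat .$$
Part (iv) then says that for $R\notin\mathbb C$ some M\"obius transform of $\bar R$ has positive order. This explains the changes of the spectral parameter in both examples of \cite{HK}.

\section{Invariant manifolds and symmetries}

In this section \eqref{sys} is a scalar PDE. Let $u_t=g(u,u_1,\dots,u_l)$ be its symmetry. We regard the linearization $g_*$ as a differential operator in $D_x$. According to \cite{HK}, a linear equation $PU=0$ with coefficients depending on $u,u_1,\dots$ defines a generalized invariant manifold for this symmetry if
\begin{equation}\label{gimt}
D_t(P)+Pg_*\in\A_xP .
\end{equation}
Both implications of Conjecture~1 fail for the sine-Gordon equation and the potential mKdV equation,
\begin{equation}\label{sg}
u_{xy}=\sin u,\qquad u_t=g=u_3+\tfrac12u_1^3 .
\end{equation}

\begin{proposition}\label{counter}
(a) The equation $(1+u_1)U_x=u_2U$ defines a generalized invariant manifold for the second equation in \eqref{sg}, but not for the first.

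(b) There is a linear equation $PU=0$ of order three, with coefficients rational in $u_1,u_2,\dots$, that defines a generalized invariant manifold for the first equation in \eqref{sg}, but not for the second.
\end{proposition}

\begin{proof}
(a) The equation says that $U=c(1+u_1)$ with $D_xc=0$. The function $1+u_1$ solves $U_t=g_*U$, which gives \eqref{gimt}. On the other hand, $U_{xy}=U\cos u$ turns into $D_yc=c\cos u/u_2$. Applying $D_x$, we get the new condition $c\,D_x(\cos u/u_2)=0$, that is, $U=0$.

(b) Consider the compatible linear system
\begin{align*}
D_xc_1&=c_3,& D_xc_2&=\tfrac12u_1^2c_3,& D_xc_3&=0,\\
D_yc_1&=0,& D_yc_2&=-c_3\cos u,& D_yc_3&=0,
\end{align*}
and put $U=gc_1+u_1c_2+2u_2c_3$. For $L=D_xD_y-\cos u$ we have
\begin{align*}
L(gc_1)&=(u_2\cos u+\tfrac12u_1^2\sin u)c_3,\\
L(u_1c_2)&=(-u_2\cos u+\tfrac32u_1^2\sin u)c_3,\\
L(2u_2c_3)&=-2c_3u_1^2\sin u .
\end{align*}
Hence $LU=0$. As a function of $x$, $U$ is an arbitrary linear combination of $u_1$, $g$ and
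$$W=xg+2u_2+\tfrac12u_1q,\qquad D_xq=u_1^2 .$$
Here $W$ is the known nonlocal master symmetry (see \cite{Fu} for this notion). For $u=x^2/2$ the three functions are $x$, $\frac12x^3$ and $\frac23x^4+2$, and they are linearly independent. So $c_1,c_2,c_3$ are expressed through $U,U_1,U_2$. Eliminating them from $U_3$ gives an equation $PU=0$ of order three. It is compatible with $LU=0$ by construction.

Put $D_tq=2u_1u_3-u_2^2+\frac34u_1^4$, which agrees with $D_xq=u_1^2$. For $g_*=D_x^3+\frac32u_1^2D_x$ we find
\begin{align*}
(D_t-g_*)(xg)&=-3u_5-6u_1^2u_3-9u_1u_2^2-\tfrac34u_1^5,\\
(D_t-g_*)u_2&=3u_1u_2^2,\\
(D_t-g_*)(u_1q)&=-3u_1^2u_3-9u_1u_2^2-\tfrac34u_1^5 .
\end{align*}
Thus $(D_t-g_*)W=-3g_5$, where $g_5=u_5+\frac52u_1^2u_3+\frac52u_1u_2^2+\frac38u_1^5$. If \eqref{gimt} held, then $PW=0$ would imply $Pg_5=0$. But for $u=x^2/2$ we have $g_5=\frac52x+\frac38x^5$, which is not a combination of the three functions above.
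\end{proof}

The conjecture becomes true for the manifolds that are used to construct recursion operators.

\begin{proposition}\label{true}
Let \eqref{sys} be a regular scalar PDE. Let its symmetry $g$ have order $l\geq2$ and commute with symmetries in the direction of $x$ of arbitrarily high order. Let $R=L_1^{-1}L_2$ be a minimal fraction of positive order with coefficients depending on $u,u_1,\dots$. Put $P=L_2-\lambda L_1$, where $\lambda$ is an indeterminate. The following are equivalent:

1. $PU=0$ defines a generalized invariant manifold for \eqref{sys};

2. $D_y(R)=[\Lambda,R]$;

3. $D_t(R)=[g_*,R]$;

4. $PU=0$ defines a generalized invariant manifold for $u_t=g$.
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{main}(i)--(iii) works over $F(\lambda)$, so 2 implies 1. Condition 3 gives
$$(D_t(L_1)+L_1g_*)R=D_t(L_2)+L_2g_*.$$
By minimality, $D_t(L_i)+L_ig_*=GL_i$ for $i=1,2$ with the same $G\in\A_x$. So 3 implies 4.

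For the converse implications we make $F((D_x^{-1}))$ a module over $F(\lambda)[D_x]$. The operator $D_x$ acts by left multiplication, and $\varphi=\sum\varphi_j\lambda^j\in F((\lambda^{-1}))$ acts by $\varphi\cdot S=\sum\varphi_jSR^j$. The sum converges because $\ord R>0$. Then
$$P\cdot S=L_1[R,S],\qquad P\cdot1=0,\qquad D(P)\cdot1=L_1D(R)\quad (D=D_y,D_t).$$
Applying \eqref{gimt} to $1$, we see that 4 implies 3. Suppose that 1 holds. By Proposition~\ref{base}(b), $\bar U_1\equiv GU$ modulo $J$ for some $G\in F(\lambda)[D_x]$. By Definition~\ref{gim}, the operators $(D_x-B)G-AD_x-C$ and $D_y(P)+PG$ are left multiples of $P$. Apply them to $1$. The first gives $G\cdot1=\Lambda$, and then the second gives 2.

It remains to compare 2 and 3. Consider the derivations
$$\delta_yS=D_y(S)-[\Lambda,S],\qquad \delta_tS=D_t(S)-[g_*,S]$$
of $F((D_x^{-1}))$. They raise the order by at most $l$. Let $g'$ be a symmetry of order $n>l$ commuting with $g$, with time $t'$. Linearizing the commutation relations, we get
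$$\delta_yg_*=D_t(\Lambda),\qquad \delta_yg'_*=D_{t'}(\Lambda),\qquad \delta_tg'_*=D_{t'}(g_*).$$
For $S=sD_x^k+\dots$ we have $\delta_yS=D_y(s)D_x^k+\dots$. As there are no integrals, $g_*$ and $g_*'$ have constant leading coefficients. We may assume that both equal $1$. Then $\delta_tS=-lD_x(s)D_x^{k+l-1}+\dots$. So for either derivation $\delta$, the inequality $\ord\delta S<\ord S$ implies that $s$ is constant.

Put $T=(g_*')^{1/n}=D_x+\dots$. Since $\ord\delta g'_*\leq l$, we have $\ord\delta(T^k)\leq k+l-n$ for all integers $k$ and both derivations. Let $r=\ord R$, and suppose that one of the derivations annihilates $R$. Subtracting constant multiples of $T^r,T^{r-1},\dots$ in turn, we obtain
$$R=\sum_{k\leq r} c_kT^k+S,\qquad c_k\in\mathbb C,\qquad \ord S\leq r+l-n .$$
The other derivation therefore sends $R$ to a series of order at most $r+2l-n$. As $n$ is arbitrarily large, this series is zero.
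\end{proof}

\section{An example of a hyperbolic system with a single hierarchy}

The second conjecture of \cite{HK} was motivated by the link between the two recursion operators. We show that this link can be present while one hierarchy is missing. Consider the Goursat equation coupled to a linear equation:
\begin{equation}\label{ex1}
u_{xy}=2\sqrt{u_xu_y},\qquad v_{xy}=v_y+v+u_x .
\end{equation}

\begin{proposition}\label{one}
System \eqref{ex1} is regular and has no non-constant integrals. Its autonomous symmetries are spanned by the point symmetries $(1,0)$, $(u,v)$, $(u_y,v_y)$ and by commuting symmetries in the direction of $x$, one for each odd order $n\geq1$. In particular, it has no higher symmetries in the direction of $y$. Nevertheless, it has recursion operators of positive order in both directions.
\end{proposition}

The first higher symmetry is
$$u_t=u_{xxx}-\frac{3u_{xx}^2}{4u_x},\qquad v_t=-2v_{xxx}+3v_{xx}+\frac34D_x\Big(\frac{u_{xx}^2}{u_x}\Big).$$

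The linearization of \eqref{ex1} is triangular. On the solution $u=e^{2x+2y}/2$ its diagonal entries are $D_xD_y-D_x-D_y$ and $D_xD_y-D_y-1$, whose invariants equal $1$. So the system is regular, and it has no integrals by Proposition~\ref{base}.

Put $p=\sqrt{u_x}$. Then $p_y=\sqrt{u_y}$ and
$$E_0p=0,\qquad Ev=p^2,\qquad E_0=D_xD_y-1,\quad E=D_xD_y-D_y-1 .$$
We replace the derivatives of $u$ by the $p$-variables $p_k=D_x^kp$ and $p_{-k}=D_y^kp$, $k\geq0$. The dynamical variables $v,v_j,\bar v_j$ are called the $v$-variables.

The following lemma is also used in \S6. There the regular system again consists of equations $E_0p=0$, $Ev=p^2$ with constant coefficients, and $D_x$, $D_y$ are shifts.

\begin{lemma}\label{poly}
Let $W\in F$, and let $E'\neq0$ be an operator with constant coefficients.

(a) If $E'W$ does not depend on the $v$-variables, then $W=\Theta v+W_0$. Here $W_0$ does not depend on them, and $\Theta=Q(D_x)+\bar Q(D_y)$ has constant coefficients. Moreover, $\Theta=0$ unless $E$ divides $E'$.

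(b) Let $W$ depend only on the $p$-variables, and let $d=1$ or $2$. If $E'W$ is a polynomial of degree at most $d$, then so is $W$.

(c) For system \eqref{ex1}, if $W$ does not depend on the $v$-variables and $E'W=0$, then $W$ does not depend on $u$.
\end{lemma}

\begin{proof}
Let $V$ be a formal solution of $EV=0$ or of $E_0V=0$. Then $D_yV=(a+O(D_x^{-1}))V$, where the series has constant coefficients and $a\neq0$ in the discrete case. Consider a series $m=\sum_{j\leq k}m_jD_x^jV$. Let $\mathcal P$ be a complex space of functions stable under the total derivatives or shifts. Assume that
\begin{equation}\label{sat}
e(D_y)m_j\in\mathcal P\quad\Longrightarrow\quad m_j\in\mathcal P
\end{equation}
for every nonzero $e$ with constant coefficients.

We claim that if all the coefficients of $E'm$ lie in $\mathcal P$, then so do all $m_j$. Otherwise, dropping the first terms, we may assume that $m_k\notin\mathcal P$. Write $E'=e(D_y)D_x^s+\dots$, omitting lower powers of $D_x$. The coefficient of $D_x^{k+s}V$ in $E'm$ is $e(D_y+a)m_k$ in the continuous case and $D_x^se(aD_y)m_k$ in the discrete case. This contradicts \eqref{sat}.

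If $m$ is a finite form in $V,V_j,\bar V_j$, the conclusion also holds for its coefficients in these variables, because their expansions have constant coefficients and are linearly independent. Note that $\mathcal P=\mathbb C$ satisfies \eqref{sat}, by Proposition~\ref{base}(a) applied to $(m_j)_*$.

(a) Let $m$ be the linearization of $W$ with respect to $v$ alone. Then $E'm=0$, so $m=\Theta V$ has constant coefficients. The symbol of $E'\Theta$ vanishes on the irreducible curve defined by the symbol of $E$. This gives the last assertion.

(b) Let $m=W_*$. For $d=1$ take $\mathcal P=\mathbb C$. The case $d=1$ shows that the polynomials of degree at most one satisfy \eqref{sat} for functions of the $p$-variables. Taking them as $\mathcal P$ gives the case $d=2$.

(c) Let $Z=U_x/(2p)$ be the linearization of $p$, so that $E_0Z=0$ and
$$U=D_x^{-1}(2pZ)=2\sum_{j\geq0}(-1)^jp_jD_x^{-j-1}Z .$$
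The series $W_*$ has constant coefficients. For all large $j$ its coefficient at $D_x^{-j-1}Z$ is $2(-1)^jp_jW_u$. Hence $W_u=0$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{one}.}
A pair $(g,h)$ is a symmetry if and only if, for some $\phi\in F$,
\begin{equation}\label{det}
D_xg=2p\phi,\qquad D_yg=2p_{-1}D_y\phi,\qquad E_0\phi=0,\qquad Eh=2p\phi .
\end{equation}
By parts (a), (c) and (b) of the lemma, $\phi$ is affine in the $p$-variables. Its constant term is zero since $E_01\neq0$. So $\phi=\sum c_kp_k$, and we put $\Pi(\xi)=\sum c_k\xi^k$.

By (a), $g$ does not depend on the $v$-variables. Since $D_xg_u=0$, we have $g_u=\gamma\in\mathbb C$. By (b), $g-\gamma u$ is a polynomial of degree at most two.

By (a), $h=\Theta v+h^0$ with $Eh^0=2p\phi-\Theta(p^2)$. Then $Eh^0_u=0$, so $h_u^0$ is affine in the $p$-variables by (c) and (b). The operator $E$ is injective on affine functions, because $E1=-1$ and $Ep_k=-p_{k-1}$. Hence $h_u^0=0$. By (b) and the same injectivity, $h^0$ is a quadratic form.

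To $p_ip_j$ we assign the symbol $\frac12(\xi_1^i\xi_2^j+\xi_1^j\xi_2^i)$. Put $s=\xi_1+\xi_2$ and $\pi=\xi_1\xi_2$. Then $D_x$ and $D_y$ multiply symbols by $s$ and $s/\pi$. The first equation in \eqref{det}, taken at $s=0$, gives
\begin{equation}\label{odd}
\Pi(\xi)+\Pi(-\xi)=\gamma .
\end{equation}
The last equation in \eqref{det} becomes
\begin{equation}\label{symb}
\frac{s^2-s-\pi}{\pi}\,\hat h^0=\Pi(\xi_1)+\Pi(\xi_2)-Q(s)-\bar Q(s/\pi),
\end{equation}
where $\hat h^0$ is the symbol of $h^0$. So the right-hand side vanishes on the conic $\pi=s^2-s$.

Let $s\to0$ along the conic, and put $\eta_i=1/\xi_i$. Then $\eta_1\to\infty$ and
$$\eta_1+\eta_2=\frac s\pi=\frac1{s-1}=-1+O(\eta_1^{-2}).$$
In particular, $Q(s)$ and $\bar Q(s/\pi)$ stay bounded. Suppose that the lowest term of $\Pi$ is $c\,\xi^{-n}$ with $n\geq2$. By \eqref{odd}, $n$ is odd and $\xi^{-n+1}$ does not occur in $\Pi$. Hence
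$$\Pi(\xi_1)+\Pi(\xi_2)=-cn\,\eta_1^{n-1}+O(\eta_1^{n-2}),$$
which is unbounded. This contradiction shows that $\Pi$ is a combination of $\xi^{-1}$, $1$ and positive odd powers of $\xi$.

The first two functions are realized by $(u_y,v_y)$ and $(2u,2v)$. For odd $n\geq1$ write $\xi_1^n+\xi_2^n=\sigma_n(s,\pi)$ and set
$$Q(s)=\sigma_n(s,s^2-s),\qquad \bar Q=0,\qquad \hat g=\frac{\sigma_n}{s},\qquad \hat h^0=\pi\,\frac{\sigma_n(s,\pi)-Q(s)}{s^2-s-\pi}.$$
These symbols are polynomials, and they solve \eqref{det} with $\Pi=\xi^n$. So they define a symmetry of order $n$ in the direction of $x$.

If $\Pi=0$, then $g$ is constant and $Q(s)+\bar Q(1/(s-1))=0$. This forces $\Theta=0$, and then $h^0=0$ by \eqref{symb}. Hence our list is complete. The commutator of two members of the hierarchy has $\Pi=0$, so it is a multiple of $(1,0)$. It is homogeneous of degree one in $(u,v)$, and therefore it vanishes.

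Finally, in the variables $Z=U_x/(2p)$ and $V$ the linearized system reads $E_0Z=0$, $EV=2pZ$. Put
$$\tilde Z=(D_x^3-D_x^2)Z,\qquad \tilde V=-D_x(D_x-1)^2V+2(p_2-p_1)Z_x+4p_1Z_{xx}.$$
Then $E_0\tilde Z=0$ and $E\tilde V=2p\tilde Z$. The second relation is the identity
$$\frac{s^2-s-\pi}{\pi}\cdot\xi_1\xi_2(\xi_1+2\xi_2-1)=\xi_2^3-\xi_2^2+s(s-1)^2,$$
in which $\xi_1$ refers to $p$ and $\xi_2$ to $Z$. Thus $(Z,V)\mapsto(\tilde Z,\tilde V)$ defines a recursion operator $R$ in the direction of $x$. It is triangular with diagonal entries of order three, so $R-c$ is invertible for all $c$. Proposition~\ref{main}(iv) gives a recursion operator of positive order in the direction of $y$. \hfill$\square$

\medskip
Note that $R$ satisfies Definition~\ref{defrec} but does not preserve locality: it multiplies $\Pi$ by $\xi^3-\xi^2$, which violates \eqref{odd}.

\section{An example of a quad system with a single hierarchy}

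Now let $D_x$ and $D_y$ be shifts, and write $p_{ij}=D_x^iD_y^jp$. Consider the polynomial system
\begin{equation}\label{ex2}
\begin{aligned}
p_{11}&=p_{10}+p_{01}+p,\\
2(v_{11}+v_{10})&=v_{01}-v+p^2,\\
3(w_{11}+w_{10})&=w_{01}-w+p^2 .
\end{aligned}
\end{equation}

\begin{proposition}
System \eqref{ex2} is regular and has no non-constant integrals. For every Laurent polynomial $\Pi$ it has a unique autonomous symmetry with $p_t=\Pi(D_x)p$. These symmetries commute and contain no shifts in the direction of $y$. There are no other autonomous symmetries.
\end{proposition}

For instance, $\Pi(\xi)=\xi$ gives $p_t=p_{10}$ and
$$v_t=2(v_{20}+v_{10})-\tfrac12(p_{10}-p)^2,\qquad w_t=3(w_{20}+w_{10})-\tfrac12(p_{10}-p)^2 .$$

\begin{proof}
The system reads $E_0p=0$, $E_2v=p^2$, $E_3w=p^2$, where
$$E_0=D_xD_y-D_x-D_y-1,\qquad E_\kappa=\kappa D_x(D_y+1)-(D_y-1).$$
The Laplace invariants of these operators are $2$ and $-2/\kappa$. So the system is regular and has no integrals.

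A symmetry $(\phi,h_2,h_3)$ satisfies $E_0\phi=0$ and $E_\kappa h_\kappa=2p\phi$. We have $E_01\neq0$, and $E_\kappa$ is injective on affine functions of the $p$-variables. Apply Lemma~\ref{poly}(a) to $v$ and to $w$, and then Lemma~\ref{poly}(b). As in \S5, we find that $\phi$ is a linear form in the $p$-variables and
$$h_2=\Theta_2v+h_2^0,\qquad h_3=\Theta_3w+h_3^0,\qquad \Theta_\kappa=Q_\kappa(D_x)+\bar Q_\kappa(D_y).$$
Here $Q_\kappa,\bar Q_\kappa$ are Laurent polynomials and $h_\kappa^0$ are quadratic forms in the $p$-variables.

To $p_{k0}$ and $p_{0k}$ we assign the symbols $\xi^k$ and $\eta^k$, where $\eta=(\xi+1)/(\xi-1)$. The symbol of $\phi$ is
$$\Pi=\Pi_0(\xi)+\sum_{k\neq0}c_k\eta^k$$
with a Laurent polynomial $\Pi_0$. On the symbols of quadratic forms, $D_x$ and $D_y$ act as multiplication by $\pi=\xi_1\xi_2$ and by
$$\theta=\eta_1\eta_2=\frac{\pi+s+1}{\pi-s+1},\qquad s=\xi_1+\xi_2 .$$
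The equation for $h_\kappa$ becomes
\begin{equation}\label{symb2}
\frac{2\big(\kappa\pi(\pi+1)-s\big)}{\pi-s+1}\,\hat h_\kappa^0=\Pi(\xi_1)+\Pi(\xi_2)-Q_\kappa(\pi)-\bar Q_\kappa(\theta).
\end{equation}
The right-hand side vanishes on the curve $s=\kappa\pi(\pi+1)$, where $\theta=(1+\kappa\pi)/(1-\kappa\pi)$.

Let $\pi\to-1$ along this curve, with $\xi_1\to1$ and $\xi_2\to-1$. Then $\eta_1\to\infty$ and $\eta_2=\theta/\eta_1$. The limit of $\theta$ is $-1/3$ for $\kappa=2$ and $-1/2$ for $\kappa=3$. The terms with $\Pi_0$, $Q_\kappa$, $\bar Q_\kappa$ stay bounded. Suppose that $(c_k,c_{-k})\neq(0,0)$ for some $k\geq1$, and take the largest such $k$. The coefficient of $\eta_1^k$ must vanish for both values of $\kappa$, so
$$c_k+(-3)^kc_{-k}=0,\qquad c_k+(-2)^kc_{-k}=0 .$$
This is impossible. Hence $\Pi=\Pi_0$.

Conversely, let $\Pi$ be a Laurent polynomial in $\xi$. Then $\Pi(\xi_1)+\Pi(\xi_2)=\sigma(s,\pi)$ is a polynomial in $s$ and $\pi^{\pm1}$. Take $Q_\kappa(\pi)=\sigma(\kappa\pi(\pi+1),\pi)$ and $\bar Q_\kappa=0$. Equation \eqref{symb2} gives a Laurent polynomial $\hat h_\kappa^0$ in $\xi_1,\xi_2$. So we obtain a symmetry without shifts in $y$.

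If $\Pi=0$, then $Q_\kappa(\pi)+\bar Q_\kappa(\theta)=0$ on the curve. The first term can have poles only at $\pi=0,\infty$, and the second only at $\pi=\pm1/\kappa$. Thus $\Theta_\kappa=0$ and $h_\kappa^0=0$. This proves uniqueness. It also proves commutativity, since a commutator has $\Pi=0$.
\end{proof}

\section*{Conclusions}

The observation of \cite{HK} on the two recursion operators is a general property of hyperbolic systems with invertible Laplace invariants. A rational recursion operator acts on a submodule of finite codimension in the module of linear forms, and this description does not refer to a characteristic direction. The two conjectures of \cite{HK} need additional assumptions. A hyperbolic equation and its symmetry may each have manifolds that the other lacks, although under the assumptions of Proposition~\ref{true} they share the manifolds $L_2U=\lambda L_1U$. A hierarchy in one direction does not imply a hierarchy in the other for autonomous systems without integrals, even when both recursion operators exist. Our two examples are triangular and reduce to linear equations. We do not know whether the same can happen for a system of soliton type.

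\end{document}
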